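\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{key}[lemma]{Key formula}
\newtheorem{rec}[lemma]{Recursion relation}
\newtheorem*{main}{Theorem}
\newenvironment{para}[1]{\par\medskip\refstepcounter{lemma}\noindent
  \textbf{\thelemma\ #1} --- }{\par\medskip}

\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Recursion for rational curves\\ tangent to linear spaces of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kock's recursion for twisted descendants counts rational curves in $\P^r$
tangent to hyperplanes. We prove a recursion for tangency to linear spaces of
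arbitrary dimensions, with no restriction on $r$, on the degree, or on the
number of conditions. It also counts the rational curves tangent to general
translates of arbitrary subvarieties. The new boundary terms are trees
involving curves of degree $2s$ with $s+1$ cusps.
\end{abstract}

\section*{Introduction}

Fix general linear spaces $A_i\subset B_i\subset\P^r$ of codimensions
$a_i\ge b_i$, for $i=1,\dots,n$. When the number is expected to be finite, let
$N_d$ be the number of $n$-marked rational curves of degree $d$ whose $i$th mark
lies in $A_i$ and whose tangent line there lies in $B_i$.

If all $b_i=0$, this is a Gromov--Witten invariant. Kock \cite{Ko} treated the
case $b_i\le1$, that is, tangency to hyperplanes. He wrote $N_d$ in terms of
twisted descendants and reduced these recursively to ordinary descendants.
Graber, Kock and Pandharipande \cite{GKP} extended this to hypersurfaces in
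homogeneous varieties. In higher codimension, Gathmann \cite{Ga} computed $N_d$
when there is a single tangency and it takes place at a fixed point. We treat
the general case.

\begin{main}
Let $r\ge3$. For every degree, every number of marks and all codimensions
$a_i\ge b_i$, the number $N_d$ is determined from the genus $0$
Gromov--Witten invariants of $\P^r$ by Recursion~\ref{recursion} and
Proposition~\ref{enum}. The same is true of the number of rational curves
tangent to general translates of arbitrary subvarieties of $\P^r$.
\end{main}

The difficulty is that a cusp at a mark satisfies the equations of tangency.
In higher codimension this produces false solutions. For example, take a double
line whose two branch points lie on two of the $B_i$, assumed to be lines, and
attach any curve to it. Such maps move in a family of the expected dimension in
$\P^4$, and in a larger one in $\P^5$. The double line is the case $s=1$ of a
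curve of degree $2s$ in $\P^s$ with $s+1$ cusps, which we call a \emph{thorn}.

Sections \ref{prelim}--\ref{rec-section} establish the recursion. As in
\cite{Ko}, we lower one exponent at a time and compute the boundary terms. Two
facts control the boundary. In a limit of true solutions, each thorn satisfies
one linear relation (Lemma~\ref{limit}). Once these relations are imposed, no
excess remains (Lemma~\ref{bounds}). The result is the Key
formula~\ref{key}, a sum over trees.

Section~\ref{char} draws the enumerative consequences, discusses earlier work,
and tests the recursion on twisted cubics in $\P^4$ and $\P^5$.

\section{Preliminaries}\label{prelim}

\begin{para}{General conventions.}
The ground field is $\C$, and $V=\C^{r+1}$ with $r\ge3$. A linear space in
$\P^r$ is identified with the corresponding subspace of $V$. Moduli spaces are
stacks, and $\ov M=\ov M_{0,n}(\P^r,d)$ with $d\ge1$; see \cite{FP}. Following
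\cite{Ko}, we call the irreducible components of a source curve \emph{twigs}.
The marks are $t_i$, their cotangent classes are $\psi_i$, and $h_i$ is the
pull-back of the hyperplane class at $t_i$.

Kleiman's theorem \cite{Kl} is used throughout, in the following form. Given
two varieties mapping to a flag variety, translate one of them generally. Then
the fibre product is generically reduced of the expected dimension, or empty.
In particular, none of its components lies over a prescribed proper closed
subset of either factor. Conditions belonging to disjoint sets of marks can be
translated independently, so the theorem applies whenever we glue along a tree.
\end{para}

\begin{para}{Flags.}
Let $F$ be the variety of flags $x\in\ell$ (point, line), and $G$ the variety
of flags $x\in\ell\subset\Pi$ (point, line, plane). A Schubert variety in $G$
has \emph{type} $(a,b,c)$ if it has codimension $a+b+c$ and its images in $F$
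and $\P^r$ have codimensions $a+b$ and $a$. Each type with $0\le a\le r$,
$0\le b\le r-1$, $0\le c\le r-2$ occurs once. The dual class has type
$$(a',b',c')=(r-a,\ r-1-b,\ r-2-c).$$
Types $(a,b)$ in $F$ are defined in the same way. For $a\ge b$ the Schubert
variety is $\{x\in A,\ \ell\subset B\}$, of class $h^a\xi^b$, where
$\xi=-c_1(\ell/x)$.
\end{para}

\begin{para}{Tangency problems.}\label{problems}
A \emph{problem} consists of a degree $d$ and general Schubert conditions
$(A_i,B_i)$ of types $(a_i,b_i)$ with $a_i\ge b_i$. Its expected dimension is
$\dim\ov M-\sum(a_i+b_i)$. A \emph{solution} is a map $f$ with smooth source
such that $f(t_i)\in A_i$ and $df(t_i)$ is tangent to $B_i$, possibly zero. The
solutions form a scheme $Y^\circ$, locally cut out by $\sum(a_i+b_i)$
equations. A solution is \emph{honest} if it is immersive at all marks. The
locus of honest solutions is generically reduced of the expected dimension.

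Call a problem \emph{void} if $d=2s$ and some $s+1$ marks satisfy
$\sum(r+1-b_i)\le r+1$. These $B_i$ are then linearly independent. Tangent
lines in them would span a vector space of dimension $2s+2>d+1$, so a void
problem has no honest solution.
\end{para}

\begin{para}{Knots and ends.}
A \emph{knot} of a stable map $f$ is one of the following:
\begin{itemize}
\item a maximal connected union of contracted twigs;
\item a node joining two non-contracted twigs (a \emph{plain node});
\item a mark on a non-contracted twig where $df=0$ (a \emph{marked cusp}).
\end{itemize}
An \emph{end} is a point $e$ of a non-contracted twig at which it meets a knot.
The knots and the non-contracted twigs are the vertices of a tree whose edges
are the ends.

An end has a multiplicity $\mu_e$, the order of $f-f(e)$ on the twig. It also
has a flag $(x,\ell_e)$, where $\ell_e$ is the tangent line of the image germ.
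It is \emph{simple}, \emph{double} or \emph{multiple} if $\mu_e=1$, $\mu_e=2$
or $\mu_e\ge2$. A simple end is \emph{lone} if its knot has no other end.
\end{para}

\begin{lemma}\label{twig}
Consider twigs of degree $d$ spanning a $\P^s$, with $m$ special points and
given multiplicities at the ends. Put $\kappa=\sum(\mu_e-1)$ and
$\chi=\kappa-d+s$.
\begin{itemize}
\item[\rm(a)] We have $s\kappa\le(s+1)(d-s)$, and these twigs form a family of
dimension at most $\dim\ov M_{0,m}(\P^r,d)-r\kappa+(r-s)\chi$.
\item[\rm(b)] If $\chi\ge1$, then $d\ge2s$. If also $d=2s$, then $\chi=1$, the
multiple ends are $s+1$ double ends $p_0,\dots,p_s$, and
\begin{equation}\label{thorn}
f=\sum_{j=0}^s\frac{x_j\,dz}{(z-p_j)^2}
\end{equation}
with linearly independent vectors $x_j\in V$.
\end{itemize}
\end{lemma}

\begin{proof}
By Eisenbud and Harris \cite[Theorem 2.3]{EH}, ramification conditions at any
distinct points of $\P^1$ intersect properly in the Grassmannian of
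$s$-dimensional linear series of degree $d$. That Grassmannian has dimension
$(s+1)(d-s)$, and multiplicity $\mu$ is a condition of codimension $s(\mu-1)$.
Adding the choice of a $\P^s\subset\P^r$ and of coordinates on it gives (a).

Any $s$ points of the twig lie on a hyperplane of its span, so their
multiplicities add up to at most $d$. With at most $s$ multiple ends this would
give $\kappa+s\le d$. So if $\chi\ge1$ there are multiple ends
$p_0,\dots,p_s$, and $d\ge2s$. If $d=2s$, the hyperplane through all of them
but $p_j$ cuts out $2\sum_{l\ne j}p_l$. These divisors span the series, which
gives \eqref{thorn}. That map is immersive away from the $p_j$.
\end{proof}

A twig $T$ with $\chi=1$ and $d=2s$ is a \emph{thorn}. Its span is denoted by
$V_T\subset V$.

\section{Boundary results}

\begin{para}{Screens.}
Fix $k$ ends, of which $k'$ are double and the rest simple, and a set $I$ of
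marks. We require $k+|I|\ge3$, except for a plain node ($k=2$) or a marked cusp
($k=k'=1$). A \emph{screen} consists of a point $x\in\P^r$, a line $\P^1$ with
distinct points $p_e$ and $t_i$, and a rational function $\varphi$ with values
in $V/x$. The poles of $\varphi$ are the $p_e$, with orders $\mu_e$, and its
$k+k'$ polar coefficients are linearly independent. We take $\varphi$ up to
scaling and addition of constants. Screens form a stack of dimension
\begin{equation}\label{screendim}
r+r(k+k')+k+|I|-4 .
\end{equation}

A screen determines a line $\ell_i=\langle x,d\varphi(t_i)\rangle$ at each
mark. At an end, write $\varphi=vz^{-1}+\text{const}+uz+\cdots$ or
$\varphi=vz^{-2}+wz^{-1}+\cdots$. This determines $\ell_e=\langle x,v\rangle$
and, unless $e$ is lone, a plane $\Pi_e=\langle x,v,u\rangle$ or
$\langle x,v,w\rangle$. The \emph{frame} consists of the subspaces $\ell_e/x$
for simple ends and $\Pi_e/x$ for double ends.

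Fix an equivariant compactification of the space of screens on which all these
flags extend, together with the map to $\ov M_{0,k+|I|}$ when $k+|I|\ge3$.
\end{para}

\begin{para}{Decorated thorns.}
Let $T$ be a thorn with $m$ ends that are not lone. A \emph{decoration} of $T$
consists of planes $\Pi_e\supset\ell_e$ at these ends and a \emph{relation}.
The relation is a non-zero tuple of vectors $y_e\in\Pi_e/\ell_e$, up to a
common scalar, whose sum in $V/V_T$ is zero. The decorations of a given thorn
form an irreducible variety of dimension
\begin{equation}\label{decdim}
m(r-2)-(r-s-m+1),
\end{equation}
and a general one has all $y_e\ne0$.
\end{para}

Suppose planes have been chosen at the double ends of all thorns of a stable
map. Call a knot \emph{regular} if its multiple ends all lie on thorns and its
frame is linearly independent.

\begin{lemma}\label{limit}
Let $f$ be a limit of honest solutions. One can choose planes at the double
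ends of its thorns so that the following hold.
\begin{itemize}
\item[\rm(a)] Each regular knot carries a point of the compactified space of
screens. This point induces the contracted curve and the frame, and it has
$\ell_i\subset B_i$ at the marks.
\item[\rm(b)] Each thorn whose simple ends all lie at regular knots has a
relation for the planes so obtained.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g:C_g\to\P^r$ run through a sequence of honest solutions tending to $f$.
We pass to subsequences freely.

\textsc{Step 1: expansion at a knot.}
For each knot choose a linear form $\lambda$ that does not vanish at its image
$x$. For a section $\gamma$ of $g^*\mathcal O(1)$ put
$\tilde\gamma=\gamma/\lambda(g)$. Thus $\tilde g$ is $g$ in an affine chart.
Choose a local coordinate $\zeta_e$ at each end. Since the genus is zero, $C_g$
can be identified with any given non-contracted twig so that $g\to f$ away from
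the ends. For small fixed $\varrho$, the circles $|\zeta_e|=\varrho$ therefore
cut out a region of $C_g$ around each knot.

Cap this region with the discs $\varrho\le|\zeta_e|\le\infty$. The result is a
sphere carrying the marks of the knot and the centres $p_e$ of the caps. When
$k+|I|\ge3$, it tends to the contracted curve. Let $Z_e$ be the function of
degree one on the sphere with $Z_e=\zeta_e+O(1/\zeta_e)$ at $p_e$. It is a
univalent function of $\zeta_e$ outside a disc whose radius tends to zero. By
the area theorem, $Z_e-\zeta_e\to0$ near the circle, and $Z_e\to0$ at the marks
and at the other centres. Cauchy's formula gives
$$\tilde g=\text{const}+\sum_eF_e(Z_e),$$
where $F_e$ is holomorphic on a fixed disc and tends to the germ of $f$ at $e$,
up to a constant.

At a simple end, $F_e'(Z)=v_e+o(1)$ as $Z\to0$, where $v_e$ spans $\ell_e/x$.
Let $u_e$ be the derivative of $\sum_{e'\ne e}F_{e'}$ at $p_e$ with respect to
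$1/Z_e$. At a double end, choose a linear form $\pi$ that is non-zero on
$\ell_e/x$. Let $q_e\to0$ be the zero of $\pi F_e'$, and put $w_e=F_e'(q_e)$.
Then $\pi(w_e)=0$ and
$$F_e'(Z)=w_e+(Z-q_e)(v_e+o(1)).$$
Writing $\oint$ for the integral over the circle divided by $2\pi i$, we have
$$w_e=\oint\frac{\tilde g\,dZ_e}{(Z_e-q_e)^2},\qquad u_e=\oint\tilde g\,dZ_e .$$

\textsc{Step 2: an exact relation.}
We now adjust the coordinates. On a thorn $T$, regard $f$ as the differential
\eqref{thorn}. Since $\lambda(f)$ has no residues, we can choose $\zeta_e$ so
that $\lambda(f)$ equals $d\zeta_e/\zeta_e^2$ at double ends and $d\zeta_e$ at
simple ends. Replace $\zeta_e$ by
$\zeta_e+\sum_{l=1}^{d+2}\alpha_{e,l}\zeta_e^l$ with $\alpha$ small, and
introduce a further parameter $\beta_e$ at each double end. Consider the
functional
$$R_T(\gamma)=\sum_{\text{double}}\oint\tilde\gamma\,
\Big(\frac{dZ_e}{(Z_e-q_e)^2}+\beta_e\frac{dZ_e}{Z_e}\Big)
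+\sum_{\text{simple}}\oint\tilde\gamma\,dZ_e$$
on $H^0(C_g,g^*\mathcal O(1))$. It is continuous in the parameters
$(\alpha,\beta)$ of all the thorns.

As $g\to f$, the space of sections tends to
$$W_T=H^0\big(T,\omega_T({\textstyle2\sum p_j+\sum d_e\,e})\big),$$
where $d_e$ is the degree of the part of $f$ beyond $e$. Uniformly in the
parameters, $R_T$ tends to the same expression with $Z_e=\zeta_e$ and $q_e=0$.
This limit is an element of $W_T^*$ that depends only on the parameters of $T$.
By the residue theorem it vanishes at $\alpha=\beta=0$.

Its differential there is surjective. Indeed, a section killed by all the
partial derivatives has $\tilde\gamma$ regular at every end and vanishing
twice at each of the $s+1$ cusps. As the degree of $T$ is $2s$, the section is
zero. A continuous map close enough to a submersion with a zero has a zero
nearby. So for $g$ near $f$ we can choose parameters tending to $0$ such that
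all the $R_T$ vanish. Applying $R_T$ to the coordinates of $g$ gives
\begin{equation}\label{exact}
\sum_{\text{double}}w_e+\sum_{\text{simple}}u_e\in V_{T,g}.
\end{equation}
Here $V_{T,g}$ is spanned by the $s+1$ vectors $\oint\tilde g\,dZ_e/Z_e$ at the
double ends, and it tends to $V_T$.

\textsc{Step 3: the limit.}
Let $\ov w_e=\lim w_e/|w_e|$ and $\Pi_e=\langle\ell_e,\ov w_e\rangle$. If
$w_e=0$ along the sequence, then $\ov w_e$ is ours to choose. At a regular knot
put
$$\varphi_g=\sum_{\text{simple}}v_eZ_e+\sum_{\text{double}}
\Big(\tfrac12v_e(Z_e-q_e)^2+|w_e|\,\ov w_eZ_e\Big).$$
The vectors $v_e,\ov w_e$ are independent, so no cancellation occurs between
their terms. Hence $d\tilde g(t_i)$ and $u_e$ agree with the corresponding
vectors of $\varphi_g$ up to a relative error $o(1)$. Replace any $|w_e|$ that
is zero by a sufficiently small positive number. Then $\varphi_g$ is a screen,
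and its limit gives (a).

For (b), divide \eqref{exact} by the norm of its largest term and pass to the
limit. If all the terms are zero, choose two of the $\ov w_e$ proportional
modulo $V_T$.
\end{proof}

\begin{para}{Excess.}
Choose a knot as \emph{root}. A \emph{branch} $\Gamma$ is a non-contracted twig
together with everything beyond it, as seen from the root. A knot $X$ is
likewise taken with everything beyond it. The end facing the root is the
\emph{root end}, and its multiplicity is $\mu$. Working inwards from the
outside, we define:
\begin{itemize}
\item A branch is \emph{thorny} if its twig is a thorn and the knots at its
simple ends, other than the root end, are tame.
\item A knot is \emph{tame} if it is regular and its branches with a double
root end are thorny. Otherwise it is \emph{wild}.
\end{itemize}

We consider irreducible families of branches or knots of fixed combinatorial
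type. They are required to satisfy the incidence conditions, the tangency
conditions outside knots, and the conclusions of Lemma~\ref{limit}, as far as
these concern the part in question. A knot includes the flag of its root end.
Let $a(\Gamma)$, $a(X)$ be the codimension of the locus in $\P^r$ swept out by
the root end.

For a part of degree $d_0$ with $n_0$ marks, the \emph{excess} $\eps$ is the
dimension of the family minus
\begin{align*}
&\dim\ov M_{0,n_0+1}(\P^r,d_0)-\textstyle\sum(a_i+b_i)-r(\mu-1)
 &&\text{for a branch},\\
&\dim F+(r+1)d_0+n_0-1-\textstyle\sum(a_i+b_i)-r(\mu-1)&&\text{for a knot}.
\end{align*}
For the root knot we subtract the expected dimension of the problem, and $a(X)$
refers to the image of the knot.

The number $\eps^+$ counts decorations as well. For a thorny branch it includes
the decoration of its thorn and the data counted in $\eps^+$ of the adjacent
knots; we subtract $r-2$ if the root end has a plane. For a knot it includes
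the plane at the root end, if any. For a tame knot it also includes the screen
and the data counted in $\eps^+$ of its thorny branches.

A \emph{tacnode} is a plain node with two simple ends that have the same line.
\end{para}

\begin{lemma}\label{bounds}
Let $\Gamma$ be a branch, and let $X$ be a knot other than the root, with $\nu$
nodes on it.
\begin{itemize}
\item[\rm(a)] If $\Gamma$ is thorny, then $\eps^+(\Gamma)\le0$. If also
$\mu=1$, then $\eps(\Gamma)\le\min(a(\Gamma),r-3)$.
\item[\rm(b)] If $\Gamma$ is not thorny, then $\eps(\Gamma)\le0$ for $\mu=1$,
and $\eps(\Gamma)\le a(\Gamma)+r(\mu-2)$ for $\mu\ge2$. Equality requires a
smooth source.
\item[\rm(c)] $\eps(X)\le-1$ and $\eps(X)\le a(X)-\nu-r(\mu-1)$.
\item[\rm(d)] If $X$ is tame, then $\eps^+(X)\le-1$.
\item[\rm(e)] Let $X$ be wild. If its root end is a cusp of a thorn, then
$\eps^+(X)\le-2$. If $\mu=1$ and $X$ is not a tacnode, then
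$\eps(X)\le a(X)-r-1$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove all parts together, by induction from the outside.

\textsc{Knots.}
For a tame knot, glue the branches to the space of screens. By
\eqref{screendim},
\begin{equation}\label{tame}
\eps^+(X)\le-1+\sum_{\text{thorny}}\eps^+(\Gamma)+\sum_{\text{other}}\eps(\Gamma).
\end{equation}
The other branches have simple root ends, so this proves (d).

For any knot, with $k$ ends and marks $I$, ignore the tangency conditions at
$I$. This gives
\begin{equation}\label{crude}
\eps(X)\le\sum_Ib_i+\sum_\Gamma\eps(\Gamma)-\nu-r\sum_e(\mu_e-1).
\end{equation}
Since everything passes through one point,
\begin{equation}\label{budget}
\sum_Ib_i+\sum_\Gamma a(\Gamma)\ \le\ \sum_Ia_i+\sum_\Gamma a(\Gamma)\ \le\ a(X)\ \le\ r .
\end{equation}
Call a double end \emph{good} if it belongs to a thorny branch of $X$, or if it
is the root end and lies on a thorn. Call a multiple end \emph{bad} if it
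belongs to a branch of $X$ that is not thorny. By (a) and (b), the ends with
their branches contribute to \eqref{crude} as follows. A simple end contributes
at most $a(\Gamma)$, and a bad end at most $a(\Gamma)-r$. A good end
contributes at most $-2$, even when its plane is counted. This gives the second
inequality of (c).

Now let $X$ be wild, with simple or good root end, and with $k'$ good ends.
Either there is a bad end, or the frame is dependent. Dependence is a condition
of codimension at least $r-k-k'+1$. The two cases give respectively
\begin{equation}\label{wild}
\eps^+(X)\le a(X)-r-\nu-2k',\qquad
\eps^+(X)\le a(X)-r-1-(\nu-k)-k'.
\end{equation}
We have $\nu\ge k$ unless $X$ is a plain node. For a plain node $\nu-k=-1$, and
in the second case $a(X)$ may be replaced by $r-3$. This proves (e). A tacnode
with branch $\Gamma$ has $\eps(X)\le\eps(\Gamma)-r\le-3$.

The first inequality of (c) now follows when $\mu=1$. When $\mu\ge2$ it follows
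from the second one, or from $b_i\le r-1$ if $\nu=0$.

\textsc{Branches.}
Let the twig of $\Gamma$ have degree $d_0$ and span a $\P^s$. By
Lemma~\ref{twig},
\begin{equation}\label{branch}
\eps(\Gamma)\le(r-s)\chi+\sum_X\eps(X).
\end{equation}
For a thorny branch, \eqref{decdim} gives in the same way
\begin{equation}\label{thorny}
\eps^+(\Gamma)\le m-1+\sum_X\eps^+(X).
\end{equation}
There are at least $m-1$ knots in the sum, and more if some end is lone. So
$\eps^+(\Gamma)\le0$ by (d) and (e). If $\mu=1$, then \eqref{branch} and (c)
give $\eps(\Gamma)\le r-s-(s+1)\le r-3$.

If $\chi\le0$, then (b) follows from \eqref{branch} and (c). Suppose
$\chi\ge1$. Let the $X_j$ be the knots at the multiple ends other than the root
end, and put $\kappa_j=\mu_j-1$. If the twig is a thorn but $\Gamma$ is not
thorny, add to the list one wild knot at a simple end, with $\kappa_j=1$.

Let $\sigma_j$ be the codimension of the locus of $s$-planes that contain the
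root flag of some member of the family $X_j$. Then $\sigma_j\ge a(X_j)-s$. The
span of the twig moves in a family of dimension at most
$$\delta=(s+1)(r-s)-\textstyle\sum\sigma_j ,$$
so $\delta\ge0$ and $a(\Gamma)\ge r-s-\delta$. We claim that
\begin{equation}\label{sigma}
\eps(X_j)\le\sigma_j+s-r\kappa_j\le\sigma_j-(r-s)\kappa_j,
\end{equation}
where the first inequality is strict unless $X_j$ is a marked cusp. Except for
a tacnode, this is (c) or (e). Substituting in \eqref{branch} and using
Lemma~\ref{twig}(b), we find
\begin{equation}\label{final}
\eps(\Gamma)\le
\begin{cases}
r-s-\delta&\text{if $\Gamma$ is thorny and $\mu=1$},\\
(r-s)(\mu-1)-\delta&\text{if $\Gamma$ is not thorny}.
\end{cases}
\end{equation}
Each knot other than a marked cusp makes the inequality strict. This gives the
rest of (a) and (b).

It remains to prove \eqref{sigma} for a tacnode, say with branch $\Gamma'$. We
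need $\sigma_j\ge\eps(\Gamma')-s+1$. This is clear if $\eps(\Gamma')\le0$.
Otherwise $\Gamma'$ is thorny, and $\eps(\Gamma')\le r-s'-\delta'$ by
\eqref{final} for $\Gamma'$. Our $s$-plane shares a line with the span of the
thorn of $\Gamma'$. Hence $\sigma_j\ge r-s-s'+1-\delta'$, as required.
\end{proof}

\begin{cor}\label{smooth}
If the problem is not void, then $Y^\circ$ is pure of the expected dimension.
Suppose the general member of some component is not honest, and spans a
$\P^s$. Then $d=2s+1$, and the marked cusps satisfy
$$a_j=b_j\ge s,\qquad \textstyle\sum(b_j-s)=(s+1)(r-s)>0.$$
Their conditions determine the span up to finitely many choices. There are
$s+2$ of them, or possibly four if $s=1$.
\end{cor}

\begin{proof}
Add an unconstrained mark and regard it as a simple root end. If the curve is a
thorn, then \eqref{branch} and \eqref{crude} give
$\eps\le r+1-\sum(r+1-b_j)$, summed over its cusps. This is negative because
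the problem is not void. Otherwise $\eps\le0$ by Lemma~\ref{bounds}(b). No
component has less than the expected dimension, so $Y^\circ$ is pure.

If $\eps=0$ and there are marked cusps, then $r>s$ and $\chi\ge1$, and equality
holds in \eqref{sigma} and \eqref{final}. This forces $d=2s+1$, $\delta=0$,
$\kappa_j=1$ and $b_j=\sigma_j+s\ge a_j$. Finally, $\chi\ge1$ gives
$\kappa\ge s+2$, and Lemma~\ref{twig}(a) gives $s\kappa\le(s+1)^2$.
\end{proof}

Let $[Y]$ be the closure in $\ov M$ of the cycle of $Y^\circ$. For a void
problem put $[Y]=0$.

\begin{para}{Trees.}\label{trees}
A \emph{tree} $\TT$ for a given problem has three kinds of vertices: screens,
thorns and \emph{leaves}. Each edge is an end, simple or double, and joins a
screen to a thorn or a leaf. The marks are distributed over the vertices, and
the degree $d$ over the thorns and leaves. We require the following.
\begin{itemize}
\item A thorn has some degree $2s>0$, exactly $s+1$ double ends, and no lone
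end.
\item A leaf has positive degree and exactly one end, which is simple. Its
degree and marks form a problem that is not void.
\item Mark $1$ lies on a screen, and not every screen is a marked cusp.
\end{itemize}
There are finitely many trees.

To each vertex attach a space: the space of screens, the space of decorated
thorns, or the scheme of solutions of the leaf. In the last case the end is an
extra unconstrained mark at which the map is immersive. Glue these spaces over
$F$ at the ends of leaves and over $G$ at the ends of thorns. Then impose the
Schubert conditions at the marks on screens and thorns. The result $K(\TT)$ has
dimension one less than the expected dimension of the problem, by
\eqref{screendim} and \eqref{decdim}. Contracting the screens maps it to
$\ov M$. Let $[K(\TT)]$ be the push-forward of its closure.

Let $p$ be the number of thorns whose end towards mark $1$ is double, and $q$
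the number of screens whose end towards mark $1$ is simple. Put
$$m(\TT)=\begin{cases}2^{p+q-1}&\text{if mark $1$ is a marked cusp},\\
2^{p+q}&\text{otherwise}.\end{cases}$$
\end{para}

\begin{key}\label{key}
Consider a problem that is not void, with $b_1\ge1$ and $a_1\ge b_i$ for all
$i$. Let $Y'$ belong to the problem in which $b_1$ is replaced by $b_1-1$. Then
$$(\psi_1+h_1)\cap[Y']=[Y]+\sum_\TT\frac{m(\TT)}{|\Aut\TT|}\,[K(\TT)],$$
where the trees and the $K(\TT)$ are those of the second problem.
\end{key}

\begin{proof}
The second problem is not void either. Its honest solutions are dense. Indeed,
on any other component Corollary~\ref{smooth} shows that mark $1$ is not a
cusp, and that $a_1\ge b_j>s$ for some $j$. So the general space $A_1$ misses
the finitely many possible spans.

Let $B_1'\supset B_1$ be the linear space of the second problem. Apply a linear
form defining $B_1$ in $B_1'$ to $df(t_1)$. This gives a section $\sigma$ on
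$Y'$ of a line bundle of class $\psi_1+h_1$. On maps with smooth source its
divisor is $Y^\circ$. We must find its other components $D$ and their
multiplicities.

\textsc{Step 1: the components.}
Consider the closure in $\ov M\times F^n$ of the graph of the tangent flags.
Its boundary has dimension less than $\dim\ov M$, so it meets the conditions of
the first problem in dimension less than $\dim D$. Hence $df(t_1)=0$ along $D$,
and mark $1$ lies in a knot. Take this knot as the root. The family $D$ has
excess $-1$.

For the second problem, the first inequality in \eqref{budget} is strict at the
root. If the root is wild, \eqref{wild} therefore gives excess at most $-2$,
unless $\nu=0$ and the only end is bad. In that case excess $-1$ would force a
smooth source, by Lemma~\ref{bounds}(b).

So the root is tame, and equality holds in \eqref{tame}. Each of its branches
is then either a leaf or thorny with $\eps^+=0$. A leaf here is not void, since
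the proof of Corollary~\ref{smooth} shows that its general member is honest or
has odd degree. For a thorny branch, \eqref{thorny} and Lemma~\ref{bounds}(e)
show that the thorn has no lone end and that all its knots are tame with
$\eps^+=-1$. Continuing outwards, we see that $D$ is the image of a component
of some $K(\TT)$.

Decorations that are not general form families of smaller dimension. Thus, at a
general point of $D$, the construction of Lemma~\ref{limit} always yields true
screens, and relations with all $y_e\ne0$.

\textsc{Step 2: smoothing.}
Let $C_0$ be the nodal curve with one twig for each vertex of $\TT$, and let
its moduli vary locally. Leaves and thorns with fewer than three special points
are rigidified by marking their intersections with auxiliary hyperplanes. The
automorphisms of plain nodes and marked cusps act on all that follows, and we
divide by them.

At the node $e$ take coordinates of degree one, $\zeta_e$ on the leaf or thorn
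and $z_e$ on the screen. Smooth the node by $\zeta_ez_e=\delta_e$. Define a
line bundle of degree $d$ on this family as follows. It is trivial on the
screens and necks, and has the prescribed degree on each leaf. On a thorn it is
$\omega(2\sum p_j)$, trivialised by $d\zeta_e/\zeta_e^2$ at double ends and by
$d\zeta_e$ at simple ends.

Let $\gamma_{e,l}$ be the Laurent coefficients in $\zeta_e$ of a section
$\gamma$. On a screen and on a thorn we have respectively
\begin{equation}\label{laurent}
\gamma=\text{const}+\sum_e\sum_{l\ge1}\gamma_{e,l}\Big(\frac{\delta_e}{z_e}\Big)^l,
\qquad
\sum_{\text{double}}\gamma_{e,1}+\sum_{\text{simple}}\gamma_{e,-1}=0 .
\end{equation}
Choose positive integers $n_S$ and $n_T$ for the screens and thorns, with
$n_S=2n_T$ across double ends and $n_T=2n_S$ across simple ends of thorns. For
an end of $S$ put $\delta_e=\ov\delta_e\,\eta^{n_S/\mu_e}$, with
$\ov\delta_e\in\C^*$.

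Let $\WW$ be the sheaf of sections for which $\delta_e$ divides $\gamma_{e,1}$
at every double end. Such a section has the form
$\text{const}+\eta^{n_S}\varphi_S+\cdots$ on $S$. Hence $\eta^{n_T}$ divides
$\gamma_{e,-1}$ at the simple ends of $T$. By \eqref{laurent} and induction on
$n_T$, one divisibility condition on each thorn follows from the others.

The remaining functionals $\gamma_{e,1}$ are independent on $C_0$. On one thorn
they are the residues at $s$ of the cusps. The sections without residues have
no base point, so a section can be continued along the tree without creating
residues elsewhere. Thus $\WW$ is locally free of rank $d+1$.

At $\eta=0$, an element of $\WW$ determines a section $\gamma^0$ on $C_0$ that
has no residues on the thorns, and numbers $w_e=\gamma_{e,1}/\eta^{n_T}$. These
satisfy
\begin{gather}
\varphi_S=\sum_{\text{simple}}\gamma^0_{e,1}\frac{\ov\delta_e}{z_e}
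+\sum_{\text{double}}\Big(\gamma^0_{e,2}\frac{\ov\delta{}_e^2}{z_e^2}
+w_e\frac{\ov\delta_e}{z_e}\Big),\label{phiS}\\
\sum_{\text{double}}w_e+\sum_{\text{simple}}u_e=0\quad\text{on each thorn},\label{rel0}
\end{gather}
where $u_e$ is $\ov\delta_e$ times the coefficient of $z_e$ in $\varphi_S$. The
fibre of $\WW$ injects into the space of such pairs $(\gamma^0,w)$. Both have
dimension $d+1$, so they are equal.

Let $P$ be the quotient of $\P(\WW\otimes V)$ by the $\C^*$ that rescales
$\eta$ and the $\ov\delta_e$ while fixing the $\delta_e$. Let $E$ be the
divisor $\eta=0$. By \eqref{phiS} and \eqref{rel0}, an open part of $E$ maps to
the space of glued screens, decorated thorns and leaves. We work near that
part. Off $E$, the space $P$ is open in the space of maps with smooth source.

The tangent flags at the marks on screens and thorns extend across $E$. Impose
the Schubert conditions at these marks, and the equations of \ref{problems} at
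the marks on leaves. This defines $\widetilde Y\subset P$, and
$\widetilde Y\cap E$ is the preimage of $K(\TT)$.

\textsc{Step 3: the multiplicity.}
We determine the points of $E$ over a general point of $K(\TT)$. Choose scales
$\alpha_S\in\C^*$ for the screens and $\alpha_T\in\C^*$ for the relations. By
\eqref{phiS}, $\ov\delta{}_e^{\mu_e}$ is a fixed multiple of $\alpha_S$. Modulo
$\ell_e$, the vector $w_e$ is then proportional to $\alpha_S/\ov\delta_e$, and
$u_e$ to $\alpha_S\ov\delta_e$. Each of them must equal $\alpha_Ty_e$. This
determines the $\ov\delta_e$ and leaves, up to non-zero constants, the
equations
$$\alpha_S=\alpha_T^2\ \text{ at double ends},\qquad
\alpha_T=\alpha_S^2\ \text{ at simple ends of thorns}.$$
Each $w_e$ is now known modulo the point $x$. The missing components are
uniquely determined by \eqref{rel0}, by induction on $n_T$, because the cusps
of $T$ form a basis of $V_T$.

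So $\widetilde Y\cap E$ is an unramified finite cover of $K(\TT)$ near this
point. By dimension, $\widetilde Y$ is a local complete intersection with no
component in $E$. By Kleiman's theorem $\ell_1\not\subset B_1$ there. Hence
$\sigma$ is $\eta^{n_S}$ times a unit, where $S$ is the screen of mark $1$.

The group $\C^*$ acts on $\alpha_S$ with weight $\pm n_S$. The multiplicity of
$K(\TT)$ is therefore the number of solutions of the above equations with
$\alpha_S=1$. Solving outwards from $S$ gives $2^{p+q}$. If mark $1$ is a
marked cusp, the cotangent line of the stable map is generated by $d\zeta_e$.
The order of $\sigma$ is then $n_S/2$, and the multiplicity is halved.

\textsc{Step 4: nothing is missed.}
Let honest solutions $g$ tend to a general point $f$ of $D$. We must show that
a subsequence converges in $P$. By Step~1, the functions $\varphi_g$ of
Lemma~\ref{limit}, divided by suitable scales $\alpha_S\to0$, tend to true
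screens. So $C_g$ is a smoothing of $C_0$, and in the notation of that lemma
$$|\delta_e|^{\mu_e}\asymp|\alpha_S|,\qquad |w_e|\asymp|\delta_e|,\qquad
|u_e|\asymp|\alpha_S\delta_e| .$$
All the $y_e$ are non-zero, so the $|w_e|$ and $|u_e|$ on one thorn are
comparable. Hence we can choose $\eta$ so that the $\ov\delta_e$ converge in
$\C^*$.

Normalise $g$ so that it tends to $f$ as a vector of sections. Suppose it is
unbounded in $\WW\otimes V$. Dividing by its norm gives a limit with
$\gamma^0=0$ and $w\ne0$. In $\P^r$, the map $g$ varies by only
$O(\eta^{n_S})$ on the screen $S$. So by \eqref{phiS} each $w_e$ is a multiple
of the corresponding cusp. Now \eqref{rel0} and induction on $n_T$ give $w=0$,
a contradiction.
\end{proof}

\section{Recursion for tangency descendants}\label{rec-section}

\begin{para}{Tangency descendants.}
For a problem with types $(a_i,b_i)$ put
$$\Big\langle\prod_{i=1}^n\tau_{u_i}(a_i,b_i)\Big\rangle_d
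=\int_{[Y]}\psi_1^{u_1}\cdots\psi_n^{u_n}.$$
If all $b_i=0$, this is an ordinary gravitational descendant.

Let $\TT$ be a tree. A \emph{labelling} assigns a Schubert class to each end,
in $F$ for the ends of leaves and in $G$ for the ends of thorns. Insert this
class on the screen and its dual on the leaf or thorn. The number
$\langle v\rangle$ of a vertex is the integral over its compactified space of
these classes, of the powers $\psi_i^{u_i}$ at its marks, and, on screens and
thorns, of the Schubert conditions at its marks. The psi class of a marked cusp
is placed at the corresponding end of the thorn. Put
$$\langle\TT\rangle=\sum_{\text{labellings}}\ \prod_v\langle v\rangle .$$
\end{para}

\begin{rec}\label{recursion}
The tangency descendants of a void problem are zero. For any other problem,
suppose $b_1\ge1$ and $a_1\ge b_i$ for all $i$, as happens when $b_1$ is
positive and maximal. Then
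\begin{multline*}
\langle\tau_{u_1}(a_1,b_1)\cdots\rangle_d
=\langle\tau_{u_1+1}(a_1,b_1-1)\cdots\rangle_d\\
+\langle\tau_{u_1}(a_1+1,b_1-1)\cdots\rangle_d
-\sum_\TT\frac{m(\TT)}{|\Aut\TT|}\,\langle\TT\rangle .
\end{multline*}
In the trees, mark $1$ carries $\tau_{u_1}(a_1,b_1-1)$. The second term is zero
if $a_1=r$.
\end{rec}

\begin{proof}
Integrate the psi classes over the Key formula. By Kleiman's theorem, the
closure of $K(\TT)$ is the proper intersection of the vertex cycles with the
diagonals of the flag varieties. The K\"unneth decomposition of these diagonals
gives $\langle\TT\rangle$.
\end{proof}

It remains to show that the vertex numbers which occur are already known or can
be computed directly.

\begin{lemma}\label{range}
Suppose a labelling gives a non-zero product. Then:
\begin{itemize}
\item[\rm(a)] The class inserted on each leaf has a type $(a',b')$ with
$a'>b'$.
\item[\rm(b)] On each screen with $k+|I|\ge3$, the conditions induced on $x$
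and the frame force the frame to be independent.
\item[\rm(c)] On each thorn, the conditions induced on the cusps force them to
be independent.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(a_e,b_e,c_e)$ be the type inserted on the screen at $e$, and denote the
dual type by primes. In this proof $b_1$ has already been lowered, so
$b_1<a_1$.

Consider a screen. Its point $x$ must exist, so
$\sum_ea_e+\sum_Ia_i\le r$. The frames allowed by the conditions form a variety
of dimension
$$D=r-\sum_ea_e-\sum_Ia_i+\sum_eb_e'+\sum_{\text{double}}c_e' .$$
Put $\theta=k+2k'-1$, or one less for plain nodes and marked cusps. The psi
classes come from $\ov M_{0,k+|I|}$. Comparing degrees with \eqref{screendim}
therefore gives
\begin{equation}\label{S}
D+\theta\le\sum_Ib_i+\sum_{\text{simple ends of thorns}}c_e .
\end{equation}

Consider a thorn with cusps $j$. The conditions must cut down its variety of
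decorations \eqref{decdim}. Also, its span must meet the linear spaces
prescribed at the cusps and at any one simple end $e$. Thus
\begin{equation}\label{T}
\sum_{\text{all ends}}c_{e}\le r-s-m+1,\qquad a_e+\sum_ja_j\ge r-s .
\end{equation}

We claim that $a_j\le c_j+1$ at every double end, and $c_e\le a_e$ at every
simple end of a thorn. We use induction on the size of the part of the tree on
the screen side of $j$, respectively on the thorn side of $e$.

For a double end $j$, the right side of \eqref{S} is at most $r-a_j$ by
induction. The left side is at least $r-2-c_j+\theta$, and $\theta\ge1$. This
proves the first claim. The inequality is strict unless the screen is a marked
cusp whose mark is not $1$.

For a simple end $e$, the first inequality of \eqref{T} now gives
$$c_e+\sum_ja_j\le r+2-m\le r-s,$$
and the second gives $c_e\le a_e$. This is strict if mark $1$ lies on the thorn
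side of $e$. For then the path to mark $1$ leaves the thorn either through
another simple end, so that $m\ge s+3$, or through a double end where the first
claim is strict.

Consequently, on every screen the right side of \eqref{S} is strictly less than
$\sum_Ia_i+\sum a_e$, the last sum being over the simple ends of thorns. At the
end of a leaf this gives $b_e'\le D<r-a_e$, which is (a). When $k+|I|\ge3$ it
gives $D\le r-k-2k'$. Dependent frames have codimension at least $r-k-k'+1$, so
(b) follows.

Finally $\sum_ja_j\le r+2-m$, strictly so if $m=s+1$. Hence
$\sum_j(a_j+1)\le r+1$. The cusps lie in general subspaces of $V$ of dimensions
$a_j+1$, which proves (c).
\end{proof}

\begin{para}{Evaluating the vertices.}\label{evaluate}
\emph{Leaves.} The number of a leaf is the tangency descendant with the extra
insertion $\tau_0(a',b')$. Indeed, since $a'>b'$, Corollary~\ref{smooth} shows
that no component of the new problem has a cusp at the new mark. If the new
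problem is void, the degree is even and the general solutions of the leaf are
honest, so both numbers vanish.

\emph{Screens.} A marked cusp is parametrised by two lines through $x$ and a
plane containing them. The same holds for a plain node with simple ends, which
has weight $\frac12$ because of an automorphism. A plain node with a double end
is not determined by its flags, and contributes zero.

In all other cases choose a basis $v_e,w_e$ adapted to the frame. A general
screen has
$$\frac{d\varphi}{dz}=\sum_{\text{simple}}\frac{\alpha_ev_e}{(z-p_e)^2}
+\sum_{\text{double}}\Big(\frac{\alpha_e(z-q_e)v_e}{(z-p_e)^3}
+\frac{\beta_ew_e}{(z-p_e)^2}\Big).$$
Its value at $t_i$ spans $\ell_i/x$. Its value at a simple end $p_e$, with the
$e$th term omitted, spans $\Pi_e/\ell_e$. These vectors define rational maps
$$\ov M_{0,k+k'+|I|}\times\P^{k+k'-1}\dashrightarrow\P^{k+k'-1},$$
given by monomials in the boundary divisors and the coordinate hyperplanes.
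They are equivariant for the torus that rescales the basis.

An explicit sequence of blow-ups of intersections of such divisors makes the
maps regular \cite{Go}. All the classes then become polynomials in these
divisors, the exceptional divisors, psi classes and the weights of the torus.
Their integral is obtained from the blow-up formula and the known intersection
numbers on spaces of stable rational curves. By the splitting principle, the
result is a polynomial in the Chern roots of the frame. It is then integrated
over the variety of frames, a tower of projective bundles.

This description is valid over independent frames, and that suffices. A
Schubert class in $G$ is a polynomial in $c_1(\Pi/\ell)$ whose coefficients are
supported on its image in $F$. By Lemma~\ref{range}(b), the whole computation
is therefore supported over a compact set of independent frames.

\emph{Thorns.} By Lemma~\ref{range}(c) we may work over independent cusps
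$x_j$, so that $V_T=\bigoplus x_j$. The relations are the zeros of a regular
section of $V/V_T\otimes\mathcal O(1)$ on $\P(\bigoplus\Pi_e/\ell_e)$. They
push forward to
$$c_{r-s-m+1}\big(V/V_T-\textstyle\bigoplus\Pi_e/\ell_e\big).$$
The thorn has coordinates $\alpha_j(z-p_j)^{-2}$. Its tangent line has
Pl\"ucker coordinates
$$\alpha_j\alpha_l\,(p_j-p_l)(z-p_j)^{-3}(z-p_l)^{-3},$$
and its tangent direction at the cusp $p_j$ has coordinates
$\alpha_l(p_j-p_l)^{-2}$. These are again monomials, and the integral is
computed in the same way, over $(\P^r)^{s+1}$.
\end{para}

\begin{cor}\label{reconstruct}
Recursion~\ref{recursion} determines all tangency descendants from the
gravitational descendants, and hence from the genus $0$ Gromov--Witten
invariants of $\P^r$.
\end{cor}

\begin{proof}
Use lexicographic induction on $(d,n,\sum b_i)$. The first two terms of the
recursion have smaller $\sum b_i$. A leaf has smaller degree, unless the tree
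consists of this leaf and one screen. That screen then has at least two marks,
so the leaf has fewer than $n$. For the standard reduction of gravitational
descendants to Gromov--Witten invariants, see \cite[Section 1]{Ko}.
\end{proof}

\section{Tangency conditions and characteristic numbers}\label{char}

Pandharipande \cite{Pa} computed the numbers of rational curves in $\P^r$
subject to incidence conditions and tangency to hyperplanes. Pointed
conditions, which allow the point of contact to be restricted, are the basis of
\cite{Ko} and \cite{GKP}. Gathmann's formula \cite{Ga} for one tangency of
higher codimension uses the blow-up of $\P^r$ in a point. He also observed that
for $r\ge4$ the invariants of blow-ups in several points are rarely
enumerative.

Several of our ingredients have precedents. The screens are named after those
of Fulton and MacPherson \cite{FM}. Maps to such bubbles appear in the work of
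Kim, Kresch and Oh \cite{KKO}, whose space evaluates to $F$ and carries a
virtual class. Zinger \cite{Zi} analysed the contributions of contracted twigs
to conditions on $df$ in order to count singular rational curves. The relation
on a thorn is analogous to the smoothing condition for contracted elliptic
components used by Vakil \cite{Va}.

\begin{prop}[Enumerative significance]\label{enum}
Consider a problem of expected dimension zero. Then $N_d=0$ in each of the
following cases:
\begin{itemize}
\item[\rm(i)] the problem is void;
\item[\rm(ii)] $d=2s+1$, and some $s+2$ marks have $\sum(r+1-b_i)\le r+2$;
\item[\rm(iii)] $d=3$, and four marks with $b_i\ge1$ have $\sum b_i=2r+2$.
\end{itemize}
In all other cases $N_d=\langle\prod\tau_0(a_i,b_i)\rangle_d$. The curves
counted are immersed, are birational onto their images, and occur with
multiplicity one.
\end{prop}

\begin{proof}
For a problem that is not void, Corollary~\ref{smooth} shows that a solution
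which is not honest can exist only in cases (ii) and (iii). Outside the three
cases all solutions are therefore honest, and Kleiman's theorem gives the last
two assertions.

Case (i) was treated in \ref{problems}. In case (ii), the map
$\bigoplus B_i\to V$ has a kernel of dimension at most one. The $s+2$ tangent
lines would span a vector space of dimension at least $2s+3>d+1$, which is
impossible.

In case (iii), consider the variety of tuples $(L,L',B_1,\dots,B_4)$, where $L$
and $L'$ are skew lines meeting all four $B_i$. It is irreducible, and it has
the same dimension as the space of quadruples $(B_i)$. So every point over a
general quadruple is general. In particular, the pair of cross-ratios cut out on
$L$ and $L'$ is a general point of $\C^2$.

An honest solution would be a twisted cubic with four general marks. Its four
tangent lines have two skew transversals. The two cross-ratios on these depend
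only on the cross-ratio of the marks, so they lie on a fixed curve in $\C^2$.
This is a contradiction.
\end{proof}

\begin{cor}
Let $Z_1,\dots,Z_n\subset\P^r$ be subvarieties of positive dimension. Consider
the rational curves of degree $d$ tangent to general translates of the $Z_i$ at
marked smooth points, and meeting further general linear spaces. When the
expected dimension is zero, their number is determined by
Recursion~\ref{recursion}.
\end{cor}

\begin{proof}
Let $Z$ have codimension $c$. The closure in $F$ of its set of tangent flags
has codimension $2c$. Its coefficient on the Schubert class of type $(a,b)$ is
its intersection number with the dual Schubert variety. The image of the latter
in $\P^r$ has dimension $a$, so the coefficient vanishes unless $a\ge c\ge b$.
By Kleiman's theorem the count is multilinear in these classes. It is therefore
a linear combination of numbers $N_d$.
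\end{proof}

Together with Corollary~\ref{reconstruct} and Proposition~\ref{enum}, this
proves the Theorem.

\begin{para}{Example: twisted cubics.}
Put $p_b=\tau_0(r,b)$, $Q=p_{r-1}$, $P=\tau_{r-1}(r,0)$ and $L=\tau_0(3,0)$.
Then $\langle QQLL\rangle_3$ counts the cubics through two points with given
tangent lines, meeting two spaces of codimension $3$. Such a cubic lies in the
$\P^3$ spanned by the two lines, where the other conditions become two points.
An elementary computation shows that there is exactly one.

We recover this from the recursion, by turning one $Q$ at a time into $P$. A
screen with two leaves and one mark of class $\xi^b$ pushes forward to
$\sum_{i+j=b-1}\xi_1^i\xi_2^j$. In $\P^4$, the ordinary descendant
$\langle PPLL\rangle_3$ equals $4$, and
\begin{align*}
\langle QPLL\rangle_3&=4-2\langle p_1L\rangle_1\langle p_0PL\rangle_2=4-2=2,\\
\langle QQLL\rangle_3&=2-2\langle p_1L\rangle_1\langle p_0QL\rangle_2-1=2-0-1=1.
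\end{align*}
The last term comes from a tree with a thorn. The thorn is the double line
through the two points, and a plain node joins it to a line meeting both spaces
$L$.

In $\P^5$ we have $\langle PPLL\rangle_3=5$, and
\begin{align*}
\langle QPLL\rangle_3&=5-2\langle p_2L\rangle_1\langle p_0PL\rangle_2
-\langle p_2P\rangle_2\langle p_0LL\rangle_1=5-2-\tfrac12=\tfrac52,\\
\langle QQLL\rangle_3&=\tfrac52-0-0-\big(1+\tfrac12\big)=1.
\end{align*}
Here the tree with the thorn occurs twice. It contributes $1$ when mark $1$
carries $\tau_0(5,3)$, and $\frac12$ when it carries $\tau_1(5,2)$.
\end{para}

\begin{para}{Remark.}
The Schubert conditions on $F$ that we do not treat are those with $a<b$. An
example is the condition that some tangent line pass through a given point. For
these the first inequality in \eqref{budget} fails, and with it our control of
curves with many cusps. We have no recursion for them.
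\end{para}

\end{document}
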